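\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\wi}{\mathtt i}
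\newcommand{\wj}{\mathtt j}
\newcommand{\wh}{\mathtt h}
\newcommand{\wg}{\mathtt g}
\newcommand{\wm}{\mathtt m}
\newcommand{\wu}{\mathtt u}
\newcommand{\wv}{\mathtt v}
\newcommand{\ww}{\mathtt w}
\newcommand{\eps}{\varepsilon}
\newcommand{\amin}{\underline\alpha}
\newcommand{\amax}{\overline\alpha}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimA}{\dim_{\mathrm A}}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{Maximal tangents of dominated self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which dominated, strongly separated planar self-affine sets $K$ have a tangent of dimension $\dimA K$ at a set of points of full Hausdorff dimension. This property fails precisely when the maps have no common direction of strongest contraction and $\dimH K<1<\dimA K$. The same criterion governs the pointwise Assouad dimension. The exceptional case does occur, which gives a negative answer to a question of Käenmäki and Rutar. In every other case their full-dimension theorem for Gatzouras--Lalley carpets persists. In particular, it holds for carpets with no column structure.
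\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How much of a compact set lies close to the places where the set is thickest? The Assouad dimension is the largest Hausdorff dimension of a limit of magnifications, provided that the centre of magnification may move \cite{Fu,KOR}. If the centre is held fixed, this value may never be seen. For self-affine sets, Käenmäki and Rutar \cite{KR1} showed that it is seen at some point, and for self-conformal sets they showed that such points have full Hausdorff dimension.

In \cite{KR2} they went on to study carpets. For Gatzouras--Lalley carpets the points with a maximal tangent again have full dimension, while for a certain Barański carpet they do not. The first class is dominated and the Barański example is not. They therefore asked whether domination always forces full dimension \cite[\S1.2]{KR2}.

We show that it does not, and under strong separation we identify all of the exceptions. Large tangents come from many pieces of the set lining up in a direction of strong contraction. If that direction never changes, then the alignment survives magnification. If it changes, then the pieces slide past one another, and what happens depends on whether their projections are large enough to keep overlapping. The threshold is Hausdorff dimension one.

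\subsection{Tangents and self-affine sets}
Let $K\subset\R^2$ be compact and $x\in K$. A \emph{tangent} of $K$ at $x$ is a Hausdorff limit of sets $r_n^{-1}(K-x)\cap B(0,1)$ with $r_n\to0$, and $\Tan(K,x)$ is the collection of these limits. Balls are closed, and $N_r(X)$ is the least number of balls of radius $r$ which cover $X$. The \emph{pointwise Assouad dimension} $\dimA(K,x)$ is the infimum of those $\beta$ for which there is a $C$ with
\[
N_r(K\cap B(x,R))\le C(R/r)^\beta\qquad\text{for all small $R$ and all }0<r\le R.
\]
Requiring this uniformly in $x$ defines the \emph{Assouad dimension} $\dimA K$. By \cite[Proposition~2.2]{KR1},
\begin{equation}\label{e:chain}
\dimH F\le\dimA(K,x)\le\dimA K\qquad\text{for all }F\in\Tan(K,x).
\end{equation}
We are interested in the two sets
\begin{align*}
\cM(K)&=\{x\in K:\cH^{\dimA K}(F)>0\text{ for some }F\in\Tan(K,x)\},\\
\cA(K)&=\{x\in K:\dimA(K,x)=\dimA K\}.
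\end{align*}
By \eqref{e:chain}, $\cM(K)\subset\cA(K)$, and the set of points having a tangent of Hausdorff dimension $\dimA K$ lies between the two.

Now let $K$ be the attractor of an iterated function system (IFS) $\{T_i\}_{i\in\cI}$ of at least two invertible affine contractions of $\R^2$, with linear parts $A_i$. We attribute properties of the IFS to $K$. For a word $\wi=i_1\cdots i_n$, write $T_\wi=T_{i_1}\circ\cdots\circ T_{i_n}$ and $K_\wi=T_\wi(K)$, and let $\alpha_1(\wi)\ge\alpha_2(\wi)$ be the singular values of $A_\wi=A_{i_1}\cdots A_{i_n}$. The set $K$ is \emph{dominated} if there are $C>0$ and $\kappa\in(0,1)$ such that
\[
\delta(\wi):=\alpha_2(\wi)/\alpha_1(\wi)\le C\kappa^{|\wi|}\qquad\text{for all words }\wi.
\]
We call $K$ \emph{fibred} if, in some basis, every $A_i$ is lower triangular with its first diagonal entry strictly larger in modulus than its second. Thus fibred sets are the dominated sets whose maps share their direction of strongest contraction.

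The \emph{strong separation condition} (SSC) says that the sets $K_i$, $i\in\cI$, are disjoint. For $j=1,2$ and $0<r\le1$, let $\Lambda_j(r)$ consist of the words with $\alpha_j(\wi)\le r$ which have no proper prefix with this property. The \emph{bounded neighbourhood condition} (BNC), see \cite{ABK}, is the weaker requirement
\[
\sup_{x,r}\#\{\wi\in\Lambda_2(r):K_\wi\cap B(x,r)\ne\varnothing\}<\infty.
\]

\subsection{Main results}
Our main result is the following classification.

\begin{itheorem}\label{t:A}
Let $K$ be a dominated planar self-affine set satisfying the SSC. The following are equivalent:
\begin{enumerate}
\item $\dimH\cA(K)<\dimH K$;
\item $\dimH\cM(K)<\dimH K$;
\item $K$ is not fibred and $\dimH K<1<\dimA K$.
\end{enumerate}
Moreover, if $K$ is not fibred, then $\cH^{\dimH K}(K\setminus\cM(K))=0$.
\end{itheorem}

Example~\ref{ex} gives explicit irreducible systems of seven maps satisfying (iii). So the question in \cite{KR2} has a negative answer, both for tangents and for the pointwise Assouad dimension, even without overlaps. The last assertion of Theorem~\ref{t:A} is the analogue of the measure statement in \cite[Theorem~A]{KR2}. In contrast to the Gatzouras--Lalley case it does not imply full dimension, since $\cH^{\dimH K}(K)$ may vanish; see \cite{Ba,BKY} for results on its positivity.

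For fibred sets less separation is needed.

\begin{itheorem}\label{t:B}
If $K$ is fibred and satisfies the BNC, then $\dimH\cM(K)=\dimH K$.
\end{itheorem}

By comparing areas, this applies whenever the $A_i$ are diagonal and the $T_i((0,1)^2)$ are disjoint rectangles in the unit square, each wider than it is tall. Gatzouras--Lalley carpets are the special case in which the rectangles form columns. In Theorem~\ref{t:B} their projections may overlap in any way.

The failure in case (iii) is explained by the next result.

\begin{itheorem}\label{t:C}
Let $K$ be a dominated planar self-affine set which satisfies the SSC, is not fibred, and has $\dimH K<1$. There is a set $E\subset K$ with $\dimH E<\dimH K$ such that, for every $x\in K\setminus E$, we have $\dimA(K,x)\le1$ and each tangent at $x$ lies in a line. Moreover, the points satisfying
\[
\dimA(K,x)=\max\{\dimH F:F\in\Tan(K,x)\}=\min\{1,\dimA K\}
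\]
form a set of Hausdorff dimension $\dimH K$.
\end{itheorem}

In particular, all level sets of $\dimA(K,\cdot)$ above the value $1$ have less than full dimension. For Gatzouras--Lalley carpets, every non-empty level set has full dimension \cite[Theorem~A]{KR2}.

Besides \cite{KR1,KR2}, the closest earlier work is of two kinds. Käenmäki, Koivusalo and Rossi \cite{KKR} and Bárány, Käenmäki and Rossi \cite{BKR} describe tangents at generic points under a projection condition, which asks that the relevant projections be intervals. Bárány, Käenmäki and Yu \cite{BKY} and Anttila and Rutar \cite{AR} express $\dimA K$ through slices and projections without such a condition. Their results concern weak tangents, and do not determine how many points see them.

We use four substantial external results, each stated where it is needed. They are the dimension formula of Bárány, Hochman and Rapaport \cite{BHR}, Orponen's projection theorem \cite{Or}, a result of Shmerkin on self-similar measures \cite{Sh}, and a convolution estimate of Rossi and Shmerkin \cite{RS}.

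\subsection{Outline and notation}
In Section~\ref{s:prelim} we show that $K\setminus\cM(K)$ is covered by countably many compact sets of smaller Assouad dimension. In Section~\ref{s:measure} we build a measure of full dimension, and give a criterion for deleting such sets without losing dimension. The criterion is verified in Section~\ref{s:many}, which proves Theorem~\ref{t:B}. Theorem~\ref{t:C} is proved in Section~\ref{s:few} and Theorem~\ref{t:A} in Section~\ref{s:final}.

We write $f\lesssim g$ or $f=O(g)$ when $|f|\le Cg$, and $f\approx g$ when $f\lesssim g\lesssim f$. The constants may depend on the IFS and on sets, measures and exponents fixed in the argument, but not on words or scales. Throughout, $s=\dimH K$, $\Omega=\cI^\N$, $\sigma$ is the shift, $\pi\colon\Omega\to K$ is the coding map, and $[\wi]\subset\Omega$ is a cylinder. The half-open dyadic intervals or squares of side $2^{-n}$ form the family $\cD_n$.

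\subsection{Further questions}
We do not extend the slice formulas of \cite[Theorem~A]{KR2}, and for fibred sets we obtain full dimension but not full measure.

\begin{question}
Is $\cH^{\dimH K}(K\setminus\cM(K))=0$ in Theorem~\ref{t:B}? What is the value of $\dimH\cM(K)$ in case (iii) of Theorem~\ref{t:A}?
\end{question}

\section{Tangents and dominated systems}\label{s:prelim}

\subsection{Points without large tangents}
We start with a reformulation of Furstenberg's pigeonholing argument \cite{Fu}; compare \cite[\S2]{AR}. It allows us to work with covering numbers in place of tangents.

\begin{lemma}\label{l:thin}
Let $K\subset\R^2$ be compact and $\beta>0$. There are compact sets $Z_N\subset K$, $N\in\N$, with $\dimA Z_N<\beta$, such that every $x\in K\setminus\bigcup_NZ_N$ has a tangent $F$ with $\cH^\beta(F)>0$.
\end{lemma}

\begin{proof}
Put $\beta_N=\beta N/(N+1)$. Call $Q\in\cD_n$ \emph{$N$-rich} if $n\ge N$ and there is a probability measure on $K\cap Q$ which gives mass at most $2^{-j\beta_N}$ to each square of $\cD_{n+j}$, for $1\le j\le N$. Let $Y_N$ be the set of points of $K$ in no $N$-rich square, and let $Z_N$ be its closure.

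Suppose that $Q\in\cD_n$, $n\ge N$, and that $Y_N\cap Q$ meets $M\ge1$ squares of $\cD_{n+k}$. Select one point of $Y_N$ in each. A dyadic subsquare of $Q$ containing a selected point is not $N$-rich. So, for some $1\le j\le N$, it has a subsquare $j$ generations down which contains more than a proportion $2^{-j\beta_N}$ of its selected points. Start from $Q$ and repeat until the generation is at least $n+k$. One point is left, so $M\le2^{(k+N)\beta_N}$. Hence $\dimA Z_N=\dimA Y_N\le\beta_N$.

If $x\in K\setminus\bigcup_NZ_N$, then for every $N$ it lies in an $N$-rich square, of side $r_N/2$ say. Magnify $K$ and the corresponding measure by $y\mapsto(y-x)/r_N$. Along a subsequence we obtain a tangent $F$ and a probability measure $\lambda$ on $F$ with $\lambda(B(y,r))\lesssim r^\beta$. Thus $\cH^\beta(F)>0$.
\end{proof}

A \emph{$(\rho,\beta)$-cluster at scale $R\in(0,1]$} is a $\rho R$-separated set of diameter at most $R$ with at least $\rho^{-\beta}$ points. A non-empty bounded set with Assouad dimension greater than $\beta$ contains $(\rho,\beta)$-clusters for arbitrarily small $\rho$. Conversely, suppose $Z$ is bounded, $\dimA Z<\beta$ and $C\ge1$. Then for all small $\rho$ and all $R>0$,
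\begin{equation}\label{e:nocluster}
\text{every $C^{-1}\rho R$-separated $X\subset Z$ with $\diam X\le CR$ has }\#X<\rho^{-\beta}.
\end{equation}

\subsection{Geometry of dominated systems}
From now on $K$ is dominated, and is scaled so that $\diam K\le1$. Put $\amin=\min_i\alpha_2(i)$ and $\amax=\max_i\alpha_1(i)$. We recall the standard properties of the set $X_F$ of backward Furstenberg directions; see \cite{BG}, \cite[\S2]{BKY} and \cite[\S3.1]{AR}. It is a non-empty compact proper subset of the projective line, $X_F=\bigcup_iA_i^{-1}X_F$, and $\|A_\wi^\top|V^\perp\|\approx\alpha_1(\wi)$ uniformly for $V\in X_F$. It is a singleton exactly when $K$ is fibred.

Rotate so that the horizontal line is not in $X_F$. Let $P_\theta(x_1,x_2)=x_1+\theta x_2$, let $\Theta=\{\theta\in\R:\ker P_\theta\in X_F\}$, and fix $\theta_0\in\Theta$. The set $\Theta$ is compact. For $\theta\in\Theta$ and a word $\wi$, define $\theta\wi\in\Theta$ and $u,v>0$ by
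\[
P_\theta A_\wi=\pm u(\theta,\wi)P_{\theta\wi},\qquad v(\theta,\wi)=|\det A_\wi|/u(\theta,\wi).
\]
Then $\theta(\wi\wj)=(\theta\wi)\wj$ and $u(\theta,\wi\wj)=u(\theta,\wi)u(\theta\wi,\wj)$, and likewise for $v$. Also
\begin{equation}\label{e:uv}
u(\theta,\wi)\approx\alpha_1(\wi),\qquad v(\theta,\wi)\approx\alpha_2(\wi),\qquad|\theta\wi-\theta'\wi|\approx\delta(\wi)|\theta-\theta'|.
\end{equation}
The last estimate follows by taking the determinant of the pair $(P_\theta A_\wi,P_{\theta'}A_\wi)$. In particular $\alpha_j(\wi\wj)\approx\alpha_j(\wi)\alpha_j(\wj)$ for $j=1,2$.

In the coordinates $(P_{\theta\wi}z,z_2)$ on its domain and $(P_\theta z,z_2)$ on its range, $A_\wi$ is lower triangular with diagonal entries $\pm u$ and $\pm v$. Together with $|A_\wi z|\ge\alpha_2(\wi)|z|$, this gives
\begin{equation}\label{e:geom}
|A_\wi z|\approx|P_\theta A_\wi z|+\alpha_2(\wi)|z|\approx\alpha_1(\wi)|P_{\theta\wi}z|+\alpha_2(\wi)|z|.
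\end{equation}
Next, $\Theta=\bigcup_{\ww\in\cI^n}\Theta\ww$ for all $n$. So by \eqref{e:uv} and domination, for every $\theta\in\Theta$ and $0<\rho<1/2$ there is a word $\ww$ with $|\ww|\lesssim\log(1/\rho)$ such that
\begin{equation}\label{e:steer}
|\theta_0\wi\ww-\theta|\le\rho\quad\text{and}\quad\delta(\wi\ww)\le\rho\qquad\text{for all words }\wi.
\end{equation}

Finally, write $\varphi^s(\wi)=\alpha_1(\wi)^{\min\{1,s\}}\alpha_2(\wi)^{s-\min\{1,s\}}$.

\begin{proposition}[\cite{BHR}]\label{p:BHR}
If $K$ satisfies the SSC and is not fibred, then $s=\dimH K$ is the affinity dimension. Equivalently, $\sum_{\wi\in\cI^n}\varphi^s(\wi)\approx1$ for all $n$.
\end{proposition}

For the reader's convenience we match this with the statements in \cite{BHR}. Each $A_i$ has eigenvalues of distinct moduli, so a finite invariant set of lines consists of common eigenlines. If there are none, \cite[Theorem~1.1]{BHR} applies. Otherwise, as $K$ is dominated and not fibred, there is just one, and it belongs to the larger eigenvalue of each $A_i$. This is the setting of \cite[Proposition~6.6]{BHR}. The SSC forces the affinity dimension to be at most $2$, and the second formulation follows from almost multiplicativity.

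\section{A measure of full dimension}\label{s:measure}

In this section and the next we assume that
\begin{equation}\label{e:H}
\text{$K$ is fibred and satisfies the BNC, or $K$ is not fibred and satisfies the SSC.}
\end{equation}
We construct a measure of dimension $s$ with uniform estimates in every cylinder. It plays the role which the uniform subsystems of \cite{FJS} play in \cite{KR2}. The construction starts from Frostman's lemma, so in the fibred case no formula for $\dimH K$ is needed.

\subsection{Admissible probability vectors}
Put $c_0=\amin^2/\#\cI$. Let $\theta\in\Theta$, $a\in[0,1]$ and $\eps>0$. A probability vector $(p_\wj)_{\wj\in\cI^n}$ is \emph{$(\theta,a,\eps)$-admissible} if
\begin{equation}\label{e:adm1}
c_0^n\le p_\wj<e^{\eps n}u(\theta,\wj)^av(\theta,\wj)^{s-a}\qquad\text{for all }\wj\in\cI^n
\end{equation}
and if, for every closed interval $I$ of length at most $\amin^n$,
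\begin{equation}\label{e:adm2}
\sum_{\wj\,:\,P_\theta K_\wj\cap I\ne\varnothing}p_\wj\,u(\theta,\wj)^{-a}<e^{\eps n}.
\end{equation}
One should think of $a$ as the dimension of the projection and of $s-a$ as the dimension of the fibres. The choice of scales in the next proof is in the spirit of McMullen's upper bound for carpets \cite{Mc}.

\begin{lemma}\label{l:adm}
For every $\theta\in\Theta$ and $\eps>0$ there is an $a\in[0,1]$ such that $(\theta,a,\eps)$-admissible vectors exist for infinitely many $n$.
\end{lemma}

\begin{proof}
Fix a small $\zeta>0$. Lifting a Frostman measure, we obtain a probability measure $\lambda$ on $\Omega$ with $\lambda(\pi^{-1}B(x,r))\lesssim r^{s-\zeta}$. A \emph{column of width $r$} is the preimage under $P_\theta\pi$ of a dyadic interval with length in $(r/2,r]$. Let $C(\omega,r)$ be the one containing $\omega$. Write $u_n=u(\theta,\omega|_n)$ and $v_n=v(\theta,\omega|_n)$, so that $v_n\le u_n$ for large $n$.

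We claim that for almost every $\omega$ and all large $n$,
\begin{equation}\label{e:BC}
\lambda([\omega|_n]\cap C(\omega,v_n))\ge n^{-2}\lambda[\omega|_n]\frac{\lambda(C(\omega,v_n))}{\lambda(C(\omega,u_n))}.
\end{equation}
Indeed, a cylinder $[\wj]$ of length $n$ meets $O(1)$ columns of width $u(\theta,\wj)$. Summing over their subcolumns of width $v(\theta,\wj)$, we see that \eqref{e:BC} fails on a subset of $[\wj]$ of measure $\lesssim n^{-2}\lambda[\wj]$. The claim follows from the Borel--Cantelli lemma. By \eqref{e:geom}, the left side of \eqref{e:BC} is $\lesssim v_n^{s-\zeta}$.

The quantity $\limsup_{r\to0}\log\lambda(C(\omega,r))/\log r$ lies in $[0,1]$ almost everywhere. Choose $a\in[0,1]$ so that it lies in $(a-\zeta,a+\zeta)$ on a set of positive measure. On this set, $\lambda(C(\omega,v_n))\ge v_n^{a+\zeta}$ for all large $n$. Since $u_{n+1}\approx u_n$, we also have $\lambda(C(\omega,u_n))\le u_n^{a-\zeta}$ for infinitely many $n$. By \eqref{e:BC}, almost every such $\omega$ belongs to infinitely many of the sets
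\[
G_n=\bigl\{\omega:\lambda(C(\omega,u_n))\le u_n^{a-\zeta}\text{ and }\lambda[\omega|_n]\le n^3u_n^{a-\zeta}v_n^{s-a-2\zeta}\bigr\}.
\]
Hence $\lambda(G_n)\ge n^{-2}$ for infinitely many $n$. For these $n$ put $q_\wj=\lambda([\wj]\cap G_n)/\lambda(G_n)$. Then
\[
q_\wj\lesssim n^5\amin^{-3\zeta n}u(\theta,\wj)^av(\theta,\wj)^{s-a}.
\]
To estimate the sum in \eqref{e:adm2} for $q$, sort its words into $O(n)$ groups according to the integer $i$ with $2^{-i}\le u(\theta,\wj)<2^{-i+1}$. The cylinders in one group lie in $O(1)$ columns of width $2^{-i}$. If such a column meets $G_n\cap[\wj]$ for some $\wj$ in the group, then it has measure $\lesssim2^{-i(a-\zeta)}$. So the whole sum is $\lesssim n^3\amin^{-\zeta n}$.

Finally, let $p_\wj=(1-\amin^{2n})q_\wj+c_0^n$. Since $c_0^n\lesssim u(\theta,\wj)^av(\theta,\wj)^{s-a}$ and $\sum_\wj c_0^nu(\theta,\wj)^{-a}\lesssim1$, both estimates hold for $p$ as well. Thus $p$ is admissible if $\amin^{-3\zeta}<e^\eps$ and $n$ is large.
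\end{proof}

\begin{lemma}\label{l:a}
In Lemma~\ref{l:adm}, the number $a$ may be chosen independently of $\theta$ and $\eps$. If $K$ is not fibred, we may take $a=\min\{1,s\}$.
\end{lemma}

\begin{proof}
A $(\theta,a,\eps)$-admissible vector is $(\theta,a',\eps+C|a-a'|)$-admissible, where $C$ depends only on the IFS. If $K$ is fibred, there is only one $\theta$, and we take a limit point of the values of $a$ as $\eps\to0$.

Otherwise put $a'=\min\{1,s\}$. It suffices to show that $|a-a'|\lesssim\eps$ in Lemma~\ref{l:adm}. If $a<a'$, then summing \eqref{e:adm1} and using Proposition~\ref{p:BHR} gives
\[
1\lesssim e^{\eps n}\sum_{\wj\in\cI^n}\varphi^s(\wj)\delta(\wj)^{a'-a}\lesssim e^{\eps n}\kappa^{(a'-a)n}.
\]
If $a>a'$, then $a'=s$. Now \eqref{e:adm2} gives $p_\wj\lesssim e^{\eps n}\alpha_1(\wj)^a$, so that $1\lesssim e^{\eps n}\amax^{(a-a')n}$. In both cases, let $n\to\infty$.
\end{proof}

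\subsection{Construction of the measure}
Fix $a$ as in Lemma~\ref{l:a}. In the next statement the error terms are taken as $|\wi\wj|\to\infty$ or $r\to0$, and are uniform in all other variables.

\begin{proposition}\label{p:mu}
There is a probability measure $\mu$ on $\Omega$ such that:
\begin{enumerate}
\item $\mu[\wi\wj]\ge e^{-o(|\wi\wj|)}c_0^{|\wj|}\mu[\wi]$;
\item $\mu([\wi]\cap\pi^{-1}B(x,r))\le r^{-o(1)}(r/\alpha_1(\wi))^a\mu[\wi]$;
\item $\mu(\pi^{-1}B(x,r))\le r^{s-o(1)}$;
\item if $K$ is fibred and $\wj$ is non-empty, then $\mu[\wi\wj\wm]\ge e^{-o(|\wi\wj|)}c_0^{|\wj|}\mu[\wi]\,\mu(\sigma^{-|\wi\wj|}[\wm])$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a fixed vector, admissibility is an open condition on $\theta$. This is clear for \eqref{e:adm1}. If \eqref{e:adm2} fails along a convergent sequence of directions, then a limit of the offending intervals violates it in the limiting direction. So by compactness, for each $l\in\N$ we may choose $(\theta,a,1/l)$-admissible vectors $p^{l,\theta}$, $\theta\in\Theta$, whose word lengths are bounded by some $n_l$. Choose a non-decreasing sequence $l(k)\to\infty$ so slowly that $N(k):=\max_{l\le l(k)}n_l=o(k)$.

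Generate a random sequence block by block: when the word $\wh$ has been produced, append a block with law $p^{l(|\wh|),\theta_0\wh}$. Let $\mu$ be the law of the result, and call the words $\wh$ arising in this process \emph{complete}. Note that, along any sequence,
\begin{equation}\label{e:errors}
\text{the sum of $|\wj|/l(|\wh|)$ over all steps $\wh\to\wh\wj$ with $|\wh|\le k$ is $o(k)$,}
\end{equation}
uniformly in the sequence.

For (i), let $\wh$ be the longest complete prefix of $\wi$, and $\wh'$ a shortest complete extension of $\wi\wj$. By \eqref{e:adm1},
\[
\mu[\wi\wj]/\mu[\wi]\ge\mu[\wh']/\mu[\wh]\ge c_0^{|\wj|+2N(|\wi\wj|)}.
\]
In the fibred case the blocks are independent and have deterministic lengths. Split the conditions defining $[\wi\wj\wm]$ into those on the blocks before $\wj$, the blocks meeting $\wj$, and the blocks after $\wj$. Their probabilities are at least $\mu[\wi]$, $c_0^{|\wj|+2N(|\wi\wj|)}$ and $\mu(\sigma^{-|\wi\wj|}[\wm])$ respectively. This proves (iv).

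For (ii), let $I=P_{\theta_0}B(x,r)$. Choose $k\approx\log(1/r)$ so that all words $\wh$ of length at least $k$ have $\alpha_1(\wh)\le r$ and $u(\theta_0,\wh)<|I|$. Put $\xi=\amin^{N(k)}=r^{o(1)}$. For complete $\wh$ define
\[
F(\wh)=u(\theta_0,\wh)^a\,\frac{\mu\{\omega\in[\wh]:P_{\theta_0}\pi\omega\in I\}}{\mu[\wh]}.
\]
If $\xi u(\theta_0,\wh)<|I|$, then $F(\wh)\le(|I|/\xi)^a$. Otherwise $|\wh|<k$, so the next block has length $n\le N(k)$. The condition $P_{\theta_0}T_\wh y\in I$ then confines $P_{\theta_0\wh}y$ to an interval of length at most $\xi\le\amin^n$, and \eqref{e:adm2} gives
\[
F(\wh)\le e^{n/l(|\wh|)}\max_{\wj\in\cI^n}F(\wh\wj).
\]
Iterating and using \eqref{e:errors}, we get $F(\wh)\le r^{a-o(1)}$ for every complete $\wh$. If $|\wi|\ge k$, then (ii) is trivial. If $|\wi|<k$, then $[\wi]$ is a disjoint union of complete cylinders $[\wh]$ with $u(\theta_0,\wh)\gtrsim\xi\alpha_1(\wi)$, and (ii) follows by summing over them.

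Finally, multiplying \eqref{e:adm1} along the blocks of the longest complete prefix of $\wi$ gives
\[
\mu[\wi]\le e^{o(|\wi|)}\alpha_1(\wi)^a\alpha_2(\wi)^{s-a}.
\]
So the right side of (ii) is at most $r^{s-o(1)}$ when $\wi\in\Lambda_2(r)$. Now (iii) follows from the BNC.
\end{proof}

\subsection{Avoidable sets}
In \cite{KR1,KR2}, large tangents are produced by inserting prescribed words at sparse positions. We need more flexibility, and condition on a sparse sequence of events instead.

\begin{definition}
A compact set $Z\subset K$ is \emph{avoidable} if for every $\eta>0$ there are arbitrarily large $k$ such that
\begin{equation}\label{e:avoid}
\mu([\wi]\setminus\pi^{-1}Z)\ge e^{-\eta k}\mu[\wi]\qquad\text{for all }\wi\in\cI^k.
\end{equation}
\end{definition}

It is of course enough to check this for small $\eta$ with $e^{-C\eta k}$ in place of $e^{-\eta k}$, where $C$ is independent of $\eta$.

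\begin{proposition}\label{p:avoid}
If $Z_1,Z_2,\ldots$ are avoidable, then $\dimH(K\setminus\bigcup_NZ_N)=s$.
\end{proposition}

\begin{proof}
We choose integers $k_1<k_2<\cdots$ and locally constant functions $f_N\ge0$ inductively. Take $k_N$ so large that $f_1,\ldots,f_{N-1}$ are constant on cylinders of length $k_N$, that $2f_1\cdots f_{N-1}\le e^{k_N/N}$, and that \eqref{e:avoid} holds for $Z_N$ with $k=k_N$ and $\eta=1/N$. As $Z_N$ is closed, there is a finite union of cylinders $U_N$, disjoint from $\pi^{-1}Z_N$, with
\[
\mu(U_N\cap[\wi])\ge\tfrac12e^{-k_N/N}\mu[\wi]\qquad\text{for all }\wi\in\cI^{k_N}.
\]
On each such $[\wi]$ set $f_N=\mathbf 1_{U_N}\mu[\wi]/\mu(U_N\cap[\wi])$.

The measures $\mu_N=f_1\cdots f_N\,\mu$ and $\mu_{N-1}$ agree on cylinders of length at most $k_N$. So $\mu_N$ converges to a probability measure $\mu_\infty$ on $\bigcap_NU_N$. For $k_N<|\wi|\le k_{N+1}$,
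\[
\mu_\infty[\wi]=\mu_N[\wi]\le e^{2|\wi|/N}\mu[\wi].
\]
Cover $\pi^{-1}B(x,r)$ by the cylinders of length $\lceil\log r/\log\amax\rceil$ which meet it. By Proposition~\ref{p:mu}(iii),
\[
\mu_\infty(\pi^{-1}B(x,r))\le r^{-o(1)}\mu(\pi^{-1}B(x,2r))\le r^{s-o(1)}.
\]
The mass distribution principle completes the proof.
\end{proof}

\section{Self-affine sets with many large tangents}\label{s:many}

We continue to assume \eqref{e:H}, and prove in three situations that sets of small Assouad dimension are avoidable. The first argument uses only projections of $K$. The second uses slices, and applies when $a=1$. The third combines the two for fibred sets.

\subsection{Large projections}
A highly eccentric cylinder looks like a projection of $K$, and \eqref{e:steer} lets us select the projection. This observation also underlies \cite{AR,BKY}.

\begin{lemma}\label{l:horizontal}
Let $\theta\in\Theta$ and $\beta<\dimA P_\theta K$. For arbitrarily small $\rho$ there are words $\wv_1,\ldots,\wv_M$, with $M\ge\rho^{-\beta}$, having the following property. For every word $\wi$ there is an $R>0$ such that $\alpha_1(\wi\wv_l)\approx\rho R$ for all $l$, the sets $K_{\wi\wv_l}$ have mutual distances $\gtrsim\rho R$, and their union has diameter $\lesssim R$.
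\end{lemma}

\begin{proof}
Take $x_1,\ldots,x_M\in K$ whose projections under $P_\theta$ are the points of a $(\rho,\beta)$-cluster, at scale $R_0$ say. Let $c>0$ be a small constant. Choose $\wu_l\in\Lambda_1(c\rho R_0)$ with $x_l\in K_{\wu_l}$, and choose $\ww$ satisfying \eqref{e:steer} with $c\rho R_0$ in place of $\rho$. The sets $P_{\theta_0\wi\ww}K_{\wu_l}$ are $\rho R_0/2$-separated, and their union has diameter at most $2R_0$. By \eqref{e:geom}, we may take $\wv_l=\ww\wu_l$ and $R=\alpha_1(\wi\ww)R_0$.
\end{proof}

\begin{corollary}\label{c:horizontal}
If $Z\subset K$ is compact and $\dimA Z<\dimA P_\theta K$ for some $\theta\in\Theta$, then $Z$ is avoidable.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:horizontal} with $\beta>\dimA Z$ and a fixed small $\rho$. By \eqref{e:nocluster}, for every $\wi$ one of the sets $K_{\wi\wv_l}$ misses $Z$. Now use Proposition~\ref{p:mu}(i).
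\end{proof}

\subsection{Large slices}
The following is a discrete form of the known bound for $\dimA K$ by projections and slices \cite{ABK,AR,BKY}.

\begin{lemma}\label{l:tube}
Let $t<\dimA K-\dimA P_{\theta_0}K$. For arbitrarily small $\rho$ there are $\theta\in\Theta$ and a $\rho$-separated set $Y\subset K$ with $\#Y\ge\rho^{-t}$ and $\diam P_\theta Y\le\rho$.
\end{lemma}

\begin{proof}
Choose $\beta<\dimA K$ and $\beta'>\dimA P_{\theta_0}K$ with $\beta-\beta'>t$, and let $c>0$ be a small constant. Take a $(\rho,\beta)$-cluster in $K$, at scale $R$. By the BNC, a fixed proportion of it lies in a single $K_\wi$ with $\wi\in\Lambda_2(R)$. Its image under $P_{\theta_0}$ is covered by $O(\rho^{-\beta'})$ intervals of length $c\rho R$. So $\gtrsim\rho^{-(\beta-\beta')}$ of these points project into one interval. Let $Y'$ be their preimage under $T_\wi$, and put $\theta=\theta_0\wi$.

If $c$ is small, then $\diam P_\theta Y'\le c\rho R/u(\theta_0,\wi)\le\rho$. Also, for distinct $y,y'\in Y'$, \eqref{e:geom} gives $\rho R\le C(c\rho R+R|y-y'|)$ with $C$ independent of $c$. Hence $|y-y'|\gtrsim\rho$. Let $Y$ be a maximal $\rho$-separated subset of $Y'$.
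\end{proof}

Inside any cylinder, Lemma~\ref{l:tube} yields a tall stack of subcylinders. A set of small Assouad dimension cannot occupy much of all of them.

\begin{lemma}\label{l:stack}
Let $Z\subset K$ and $\dimA Z<\dimA K$. There is a $c>0$ such that, for arbitrarily small $\rho$, every word $\wi$ has an extension $\wg$ with $|\wg|-|\wi|\lesssim\log(1/\rho)$ and
\[
N_{\alpha_2(\wg)}(Z\cap K_\wg)\le\rho^c\,\alpha_1(\wg)/\alpha_2(\wg).
\]
\end{lemma}

\begin{proof}
Choose $\dimA Z<\beta<1+t<\dimA K$. Take $\rho,\theta,Y$ from Lemma~\ref{l:tube} and $\ww$ from \eqref{e:steer}. For $y\in Y$, choose $\wu_y\in\Lambda_1(\rho/3)$ with $y\in K_{\wu_y}$. Put $\wh=\wi\ww$ and $R=\alpha_2(\wh)$, so that $R\le\rho\alpha_1(\wh)$.

The sets $K_{\wh\wu_y}$ are $\rho R/3$-separated, and their union $W$ has $\diam P_{\theta_0}W\lesssim\rho\alpha_1(\wh)$. By \eqref{e:geom}, $W$ is covered by $O(\rho\alpha_1(\wh)/R)$ sets of diameter $O(R)$. Hence $Z\cap W$ is covered by $O(\rho^{1-\beta}\alpha_1(\wh)/R)$ sets of diameter at most $\rho R/4$. Each of these meets at most one $K_{\wh\wu_y}$. So for some $\wg=\wh\wu_y$, the number meeting $K_\wg$ is
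\[
\lesssim\rho^{1+t-\beta}\alpha_1(\wh)/R\approx\rho^{t-\beta}\alpha_1(\wg)/R.
\]
Since $\alpha_2(\wg)\le\rho R$, \eqref{e:geom} shows that the part of $K_\wg$ in each of them is covered by $O(\rho R/\alpha_2(\wg))$ balls of radius $\alpha_2(\wg)$. So any $c\in(0,1+t-\beta)$ will do.
\end{proof}

\begin{proposition}\label{p:large}
If $K$ is not fibred and $s\ge1$, then every compact $Z\subset K$ with $\dimA Z<\dimA K$ is avoidable.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$, take a small $\rho$ from Lemma~\ref{l:stack}, and put $k=\lceil\eta^{-1}\log(1/\rho)\rceil$. Given $\wi\in\cI^k$, let $\wg$ be the extension in that lemma. Then $|\wg|-k\lesssim\eta k$ and $\alpha_2(\wg)\ge\rho^{O(1/\eta)}$. Here $a=1$, so Proposition~\ref{p:mu}(ii) gives
\[
\mu([\wg]\cap\pi^{-1}Z)\le\rho^c\alpha_2(\wg)^{-o(1)}\mu[\wg]\le\tfrac12\mu[\wg]
\]
for small $\rho$. By Proposition~\ref{p:mu}(i), $\mu([\wi]\setminus\pi^{-1}Z)\ge\frac12\mu[\wg]\ge e^{-O(\eta k)}\mu[\wi]$.
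\end{proof}

\subsection{Fibred sets}
Let $K$ be fibred. Rotate so that $\Theta=\{0\}$, and write $P=P_0$, $u_\wj=u(0,\wj)$ and $v_\wj=v(0,\wj)$. These numbers are multiplicative, and $v_i<u_i<1$. We have $PT_i=S_iP$ for similarities $S_i$ of $\R$ with ratios $u_i$.

Now $a$ may be less than $1$, so the projections in a stack need not overlap unless they are aligned very precisely. We obtain such alignment from the following result, which requires no separation.

\begin{proposition}[{\cite[Proposition~6.8]{Sh}}]\label{p:Sh}
Let $m$ be the self-similar measure for $(S_i)$ and positive weights $(p_i)$, and let
\[
\tau(q)=\lim_{j\to\infty}-\frac1j\log_2\sum_{I\in\cD_j}m(I)^q.
\]
Let $m_j$ be the sum of the point masses of weight $p_\wj$ at $S_\wj(0)$, over the minimal words with $u_\wj\le2^{-j}$. Suppose that $q>1$, that $\tau$ is differentiable at $q$, and that $\tau(q)<q-1$. Then for every $R\in\N$,
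\[
\sum_{I\in\cD_{Rj}}m_j(I)^q=2^{-j\tau(q)+o(j)}.
\]
\end{proposition}

Two words have the same \emph{type} if one is a permutation of the other. They then have the same $u_\wj$ and $v_\wj$, and their maps $S_\wj$ differ by a constant. The link between slices and Frostman exponents in the next proof goes back to Fraser and Jordan \cite{FJ}; see also \cite{AR}.

\begin{lemma}\label{l:columns}
Suppose that $s<\dimA K$ and $0<t'<t:=\dimA K-\dimA PK$. For every $L>0$ there are arbitrarily large $n$ and families $\cJ\subset\cI^n$ of words of one type such that
\[
\#\cJ\ge v_\wj^{-t'}\quad\text{and}\quad|S_\wj(0)-S_{\wj'}(0)|\le e^{-Ln}\qquad\text{for all }\wj,\wj'\in\cJ.
\]
\end{lemma}

\begin{proof}
Define $\gamma\in\R$ by $\sum_iu_i^\gamma v_i^t=1$. Let $m$ be the self-similar measure with weights $p_i=u_i^\gamma v_i^t$, and put
\[
d=\liminf_{r\to0}\frac{\log\sup_ym(B(y,r))}{\log r}\in[0,1].
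\]

First we show that $d\le\gamma$. Let $\eps>0$, and take $\rho$ and $Y$ from Lemma~\ref{l:tube} with exponent $t-\eps$. For $\wj\in\Lambda_2(\rho)$, the set $Y\cap K_\wj$ has diameter $O(\rho)$ by \eqref{e:geom}, and so has $O(1)$ points. There are only $(\log(1/\rho))^{O(1)}$ types in $\Lambda_2(\rho)$. Thus, for small $\rho$, at least $\rho^{-t+2\eps}$ words of one type have $K_\wj\cap Y\ne\varnothing$. Their common ratios satisfy $v\approx\rho$ and $\rho\lesssim u\le\rho^c$, where $c>0$ depends only on the IFS. The sets $PK_\wj$ lie in an interval of length $O(u)$, whose measure is at least $\rho^{-t+2\eps}u^\gamma v^t\gtrsim u^{\gamma+2\eps/c}$. Hence $d\le\gamma$.

Next we show that $d<1$. Otherwise $\gamma\ge d=1$. Let $\lambda$ be the self-affine measure on $K$ with weights $p_i$, which projects to $m$. By the BNC, for every $\eps>0$,
\[
\lambda(B(x,r))\lesssim\max_{\wj\in\Lambda_2(r)}u_\wj^\gamma v_\wj^t(r/u_\wj)^{1-\eps}\lesssim r^{1+t-\eps}.
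\]
So $s\ge1+t\ge\dimA K$, contrary to assumption.

Now put $\eps=(t-t')/2$. The function $\tau$ is concave and $\tau(q)\le qd$. So it is differentiable at some large $q$ with $\tau(q)/(q-1)<\min\{1,\gamma+\eps\}$. Since $\sum_Im_j(I)^q\le\max_Im_j(I)^{q-1}$, Proposition~\ref{p:Sh} gives, for all large $j$, an interval $I\in\cD_{Rj}$ with $m_j(I)\ge2^{-j(\gamma+\eps)}$. The words contributing to $m_j(I)$ have $j^{O(1)}$ types. Hence those of some one type form a family $\cJ$ with $\#\cJ\,u^\gamma v^t\ge2^{-j(\gamma+2\eps)}$. As $v\le u\le2^{-j}$ and $\gamma\ge0$, we get $\#\cJ\ge v^{-t'}$. The common length $n$ of these words satisfies $n\approx j$, so it remains only to take $R$ large in terms of $L$.
\end{proof}

We next combine a cluster in such a column with a cluster in $PK$ to form a grid. Similar product configurations give the weak tangents in \cite{AR,FR,Ma}. The point here is that the long word between the two clusters can be left free.

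\begin{proposition}\label{p:fibred}
If $K$ is fibred, then every compact $Z\subset K$ with $\dimA Z<\dimA K$ is avoidable.
\end{proposition}

\begin{proof}
If $s=\dimA K$, then $\mu(\pi^{-1}Z)=0$ by Proposition~\ref{p:mu}(iii). If $t:=\dimA K-\dimA PK\le0$, then Corollary~\ref{c:horizontal} applies. So we may assume the hypotheses of Lemma~\ref{l:columns}.

Choose $\beta<\dimA PK$ and $0<t''<t'<t$ with $\beta+t''>\dimA Z$. Fix a small $\rho$ for which $PK$ contains a $(\rho,\beta)$-cluster, at scale $R_0$ say. We require that $t''\log\rho/\log(2\rho)<t'$, and that \eqref{e:nocluster} holds with exponent $\beta+t''$ and a constant $C$, depending only on the IFS, which arises below. Choose words $\wu_1,\ldots,\wu_M$, with $M\ge\rho^{-\beta}$, such that the sets $PK_{\wu_l}$ are $\rho R_0/2$-separated and their union has diameter at most $2R_0$.

Fix $\eta\in(0,1)$ with $\kappa^{1/\eta}<\amin$, and then $L$ with $e^{-L}<\amin^{1+1/\eta}$. Take $n$ and $\cJ$ from Lemma~\ref{l:columns}, and let $u,v$ be the common ratios in $\cJ$. Put $k=\lceil n/\eta\rceil$, let $\wi\in\cI^k$, and write $\Delta=v_\wi/u_\wi$. Since $\amin^k\le\Delta\lesssim\kappa^k$, we have
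\begin{equation}\label{e:scales}
\Delta=o(u)\qquad\text{and}\qquad e^{-Ln}=o(v\Delta)
\end{equation}
as $n\to\infty$, uniformly in $\wi$. Call a word $\wm$ \emph{good} if $K_{\wi\wj\wm\wu_l}\cap Z=\varnothing$ for some $\wj\in\cJ$ and some $l$. We claim that, for large $n$, every $\omega\in\Omega$ has a good prefix of length $O(k)$.

For $\wj\in\cJ$, the prefix of $\wj\omega$ in $\Lambda_2(v)$ has length $n+O(1)$. So by the BNC, a ball of radius $v$ contains $T_\wj\pi\omega$ for only $O(1)$ words $\wj\in\cJ$. These points therefore have a $v$-separated subset $X$ with $\#X\gtrsim v^{-t'}$. Suppose $X$ contains no $(\rho,t'')$-cluster at a scale in $[v,1]$. Then each subset of $X$ of diameter at most $R\in[v,1]$ splits into fewer than $\rho^{-t''}$ sets of diameter at most $2\rho R$. Iterating gives
\[
\#X\le\rho^{-t''}v^{-t''\log\rho/\log(2\rho)},
\]
which is false for large $n$. So there are $\cJ'\subset\cJ$ and $R_1\in[v,1]$ such that the points $T_\wj\pi\omega$, $\wj\in\cJ'$, are distinct and form a $(\rho,t'')$-cluster at scale $R_1$.

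Let $\wm$ be the shortest prefix of $\omega$ with $uu_\wm R_0\le\Delta R_1$. It has length $O(k)$, and $uu_\wm R_0\approx\Delta R_1$ by \eqref{e:scales}. Take any points $y_{\wj,l}\in K_{\wj\wm\wu_l}$, for $\wj\in\cJ'$ and $l\le M$. Then
\[
|y_{\wj,l}-T_\wj\pi\omega|\lesssim uu_\wm\le\Delta R_1/R_0=o(\rho R_1).
\]
Moreover, the maps $S_\wj$ differ by at most $e^{-Ln}=o(\rho\Delta R_1)$. Thus $z=y_{\wj,l}-y_{\wj',l'}$ satisfies
\[
|z|\lesssim R_1,\qquad|Pz|\lesssim\Delta R_1,\qquad|z|\gtrsim\rho R_1\text{ if }\wj\ne\wj',\qquad|Pz|\gtrsim\rho\Delta R_1\text{ if }l\ne l'.
\]
By \eqref{e:geom}, the mutual distances of the points $T_\wi y_{\wj,l}$ lie between $C^{-1}\rho v_\wi R_1$ and $Cv_\wi R_1$. There are at least $\rho^{-\beta-t''}$ of them, so by \eqref{e:nocluster} they are not all in $Z$. As the $y_{\wj,l}$ were arbitrary, $\wm$ is good. This proves the claim.

The cylinders of the minimal good words partition $\Omega$. Choose one pair $(\wj,l)$ as in the definition for each of them. The resulting cylinders $[\wi\wj\wm\wu_l]$ are disjoint and miss $\pi^{-1}Z$. By Proposition~\ref{p:mu}(i) and (iv),
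\[
\mu([\wi]\setminus\pi^{-1}Z)\ge e^{-o(k)}c_0^n\mu[\wi]\sum_\wm\mu(\sigma^{-(k+n)}[\wm])=e^{-o(k)}c_0^n\mu[\wi].
\]
Since $n\le\eta k$, the set $Z$ is avoidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
The statement is trivial if $\dimA K=0$. Otherwise, apply Lemma~\ref{l:thin} with $\beta=\dimA K$. The sets $Z_N$ are avoidable by Proposition~\ref{p:fibred}, and $K\setminus\bigcup_NZ_N\subset\cM(K)$. Now use Proposition~\ref{p:avoid}.
\end{proof}

\section{Self-affine sets with few large tangents}\label{s:few}

In this section $K$ satisfies the SSC, is not fibred, and has $s<1$. By Proposition~\ref{p:BHR}, $s>0$ and $\sum_{\wi\in\cI^n}\alpha_1(\wi)^s\approx1$. Extending the words of $\Lambda_1(r)$ to a common length, we deduce that
\begin{equation}\label{e:box}
N_r(K)\le\#\Lambda_1(r)\lesssim r^{-s}.
\end{equation}
We will show that, for most $\theta\in\Theta$, the projections of different pieces $K_i$ are close only on a set which is small by a power of the scale. It will follow that a ball centred at a typical point sees just one thin cylinder.

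\subsection{A uniformly perfect measure on directions}
For $0<r<1$, let $\cS(r)$ consist of the words $\ww$ with $\delta(\ww)\le r$ which have no proper \emph{suffix} with this property. Each sufficiently long word has exactly one suffix in $\cS(r)$. The sets $\Theta\ww$, $\ww\in\cS(r)$, cover $\Theta$, and $\delta(\ww)\approx r$ for these words.

The operator $f\mapsto\sum_iu(\theta,i)^sf(\theta i)$ acts on $C(\Theta)$. By the Schauder--Tychonoff theorem, its adjoint has a probability eigenmeasure $\nu$. The eigenvalue is $1$, because $\sum_{\wi\in\cI^n}\alpha_1(\wi)^s\approx1$. Define measures $\nu_\ww$ on $\Theta\ww$ by
\[
\int f\,d\nu_\ww=\int f(\theta\ww)\,u(\theta,\ww)^s\,d\nu(\theta).
\]
Then $\nu_\ww$ has mass $\approx\alpha_1(\ww)^s$ and $\nu_\ww=\sum_i\nu_{i\ww}$. Hence
\begin{equation}\label{e:decomp}
\nu=\sum_{\ww\in\cI^k}\nu_\ww=\sum_{\ww\in\cS(r)}\nu_\ww.
\end{equation}

\begin{lemma}\label{l:perfect}
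There is a $\chi>0$ such that $\nu(B(\theta,\rho R))\lesssim\rho^\chi\nu(B(\theta,R))$ for all $\theta\in\R$ and $\rho,R\in(0,1]$.
\end{lemma}

\begin{proof}
If $\nu$ were a point mass, its atom would be fixed by every letter, and \eqref{e:uv} would force $\Theta$ to be a singleton. So the complement of any sufficiently short interval has $\nu$-measure bounded below. By \eqref{e:uv}, there is then a $c\in(0,1)$ such that each $\nu_\ww$, $\ww\in\cS(r)$, has at most a proportion $1-c$ of its mass in $B(\theta,cr)$. Those $\Theta\ww$ which meet this ball lie in $B(\theta,Cr)$, for a constant $C>1$. Summing over them gives $\nu(B(\theta,cr))\le(1-c)\nu(B(\theta,Cr))$ for all $r<1$. Now iterate.
\end{proof}

In particular $\dimH\Theta>0$. Orponen's theorem \cite{Or} states that, for any $X\subset\R^2$, the directions in which the projection of $X$ has Assouad dimension less than $\min\{1,\dimA X\}$ form a set of Hausdorff dimension zero. As in \cite{BKY}, we conclude that
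\begin{equation}\label{e:Orponen}
\dimA P_\theta K\ge\min\{1,\dimA K\}\qquad\text{for some }\theta\in\Theta.
\end{equation}

The next lemma says that a random translation with a law like $\nu$ separates two sets of dimension less than one.

\begin{lemma}\label{l:flat}
Given $C\ge1$ and $\chi>0$, there is a $c>0$ with the following property. Let $\lambda$ be a probability measure on $[-C,C]$ with $\lambda(B(z,\rho R))\le C\rho^\chi\lambda(B(z,R))$ for all $z\in\supp\lambda$ and $\rho,R\in(0,1]$. Let $0<r<1$, and let $X,Y\subset[-C,C]$ be $r$-separated sets with at most $Cr^{-s}$ points each. Then
\[
\int\#\{(x,y)\in X\times Y:|x+z-y|\le Cr\}\,d\lambda(z)\lesssim r^{-s+2c},
\]
with a constant depending only on $C$, $\chi$ and $s$.
\end{lemma}

\begin{proof}
A measure is \emph{$(D,\gamma)$-uniformly perfect} if $\lambda(B(z,DR))\ge2^\gamma\lambda(B(z,R))$ whenever $B(z,DR)$ does not contain its support. Let $\lambda^{(j)}$ be obtained by moving the mass of each interval of $\cD_j$ to its left endpoint. We use \cite[Proposition~3.1]{RS} with $q=2$, together with the remarks preceding it. These give an $\eps=\eps(D,\gamma,s')>0$ for each $s'<1$ such that
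\[
\|f*\lambda^{(j)}\|_{\ell^2}\le2^{-\eps j}\|f\|_{\ell^2}.
\]
Here $\lambda$ is any $(D,\gamma)$-uniformly perfect probability measure on $[0,1)$, and $f$ is any probability vector on $2^{-j}\mathbb Z\cap[0,1)$ with $\|f\|_{\ell^2}^2>2^{-js'}$. The integer $j$ must be large in terms of $D$, $\gamma$, $s'$ and a lower bound for $\diam\supp\lambda$.

After a common rescaling and suitable translations, we may assume that $X$, $Y$ and $\supp\lambda$ lie in $[0,1)$. Our hypothesis makes $\lambda$ uniformly perfect and bounds $\diam\supp\lambda$ from below, with constants depending only on $C$ and $\chi$. We may also assume that $r$ is small and $X\ne\varnothing$. Round $X$ and $Y$ injectively to $2^{-j}\mathbb Z$, where $2^{-j}\approx r$. The integral is at most a sum of $O(1)$ inner products of $\mathbf 1_X*\lambda^{(j)}$ with translates of $\mathbf 1_Y$. Apply the estimate above with $f=\mathbf 1_X/\#X$ and $s'=(1+s)/2$. By the Cauchy--Schwarz inequality, each inner product is at most $2^{-\eps j}(\#X\,\#Y)^{1/2}\lesssim r^{-s+\eps}$.
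\end{proof}

\subsection{Overlaps of projections}
For $\theta\in\Theta$ and $r>0$, let
\[
W(\theta,r)=\bigcup_{i\ne j}\{x\in K_i:|P_\theta(x-y)|\le r^2\text{ for some }y\in K_j\}.
\]
We cover the projection of this set using two scales. Where many cylinders of size $r$ project to the same place, intervals of length $r$ are already efficient. Elsewhere there are few overlapping pairs of cylinders. Varying $\theta$ by $O(r)$ translates the two projections in such a pair relative to each other, but changes their shapes by only $O(r^2)$. This is the situation of Lemma~\ref{l:flat}.

\begin{proposition}\label{p:overlap}
There is a $c>0$ such that for all small $r$ there is a Borel function $n_r\ge0$ on $\Theta$, with $\int n_r\,d\nu\lesssim r^{-2s+c}$, having the following property. For every $\theta\in\Theta$, the set $P_\theta W(\theta,r)$ can be covered by $O(r^{-s+c})$ intervals of length $r$ together with at most $n_r(\theta)$ intervals of length $r^2$.
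\end{proposition}

\begin{proof}
Fix $\ww\in\cS(r)$ and $\vartheta\in\Theta\ww$. We construct a suitable function on $\Theta\ww$ whose $\nu_\ww$-average is $\lesssim r^{-2s+c}$. By \eqref{e:decomp}, it then suffices to take, at each $\theta$, the minimum over those $\ww$ with $\theta\in\Theta\ww$. The number $c$ will be supplied by Lemma~\ref{l:flat}, applied with parameters depending only on the IFS.

Choose $x_\wu\in K_\wu$ for each $\wu\in\Lambda_1(r)$. For $\theta\in\Theta\ww$ we have $|\theta-\vartheta|\lesssim r$, so $P_\theta x=P_\vartheta x_\wu+O(r)$ for $x\in K_\wu$. Call $\wu,\wv\in\Lambda_1(r)$ \emph{neighbours} if $|P_\vartheta(x_\wu-x_\wv)|\le C_1r$. We take $C_1$ so large that this holds whenever $P_\theta K_\wu$ and $P_\theta K_\wv$ are within $r^2$ of each other for some $\theta\in\Theta\ww$. Call $\wu$ \emph{heavy} if it has more than $r^{-c}$ neighbours.

Take a maximal family of heavy words for which the points $P_\vartheta x_\wu$ are $3C_1r$-separated. Their sets of neighbours are disjoint, so by \eqref{e:box} the family has $O(r^{-s+c})$ members. Thus for each $\theta\in\Theta\ww$, the projections of all heavy cylinders are covered by $O(r^{-s+c})$ intervals of length $r$.

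Every remaining point of $W(\theta,r)$ comes from a pair of neighbours $(\wu,\wv)$ with different first letters and with $\wu$ not heavy. There are $O(r^{-s-c})$ such pairs; fix one. Let $h$ be the second coordinate of $x_\wu-x_\wv$. The SSC gives $|x_\wu-x_\wv|\approx1$, and the words are neighbours, so $|h|\approx1$ when $r$ is small. For $x\in K_\wu$, $y\in K_\wv$ and $\theta\in\Theta\ww$,
\begin{align}
P_\theta(x-y)&=P_\vartheta(x-y)+(\theta-\vartheta)h+O(r^2),\label{e:slide}\\
P_\theta x&=P_\theta x_\wu+P_\vartheta(x-x_\wu)+O(r^2).\label{e:frozen}
\end{align}
Let $X$ and $Y$ be maximal $r$-separated subsets of $r^{-1}P_\vartheta(K_\wu-x_\wu)$ and $r^{-1}P_\vartheta(K_\wv-x_\wu)$ respectively. These two sets are uniformly bounded, uniformly Lipschitz images of $K$. So $\#X,\#Y\lesssim r^{-s}$ by \eqref{e:box}. Put $z(\theta)=(\theta-\vartheta)h/r$. By \eqref{e:slide} and \eqref{e:frozen}, the part of $P_\theta W(\theta,r)$ coming from $(\wu,\wv)$ is covered by
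\begin{equation}\label{e:count}
O\bigl(\#\{(x',y')\in X\times Y:|x'+z(\theta)-y'|\le C_2r\}\bigr)
\end{equation}
intervals of length $r^2$, for a constant $C_2$.

Let $\lambda$ be the law of $z(\theta)$ under the normalization of $\nu_\ww$. By \eqref{e:uv}, $\lambda$ is the image of a measure uniformly comparable to $\nu$ under the map $\theta'\mapsto z(\theta'\ww)$, which is uniformly bounded and bi-Lipschitz on $\Theta$. So by Lemma~\ref{l:perfect}, $\lambda$ satisfies the hypothesis of Lemma~\ref{l:flat} with constants depending only on the IFS. Hence the average of \eqref{e:count} is $\lesssim r^{-s+2c}$. Summing over the $O(r^{-s-c})$ pairs completes the proof.
\end{proof}

\subsection{Upper bounds at typical points}
We now transfer these covers into the cylinders of $K$.

\begin{proof}[Proof of Theorem~\ref{t:C}]
Put $r_k=\kappa^{(1-s)k/2}$. For large $k$ and $\wi\in\cI^k$, choose $\theta_\wi\in\Theta\wi$ at which $n_{r_k}$ is at most its $\nu_\wi$-average. By \eqref{e:decomp},
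\[
\sum_{\wi\in\cI^k}\alpha_1(\wi)^sn_{r_k}(\theta_\wi)\lesssim r_k^{-2s+c}.
\]
Let $E_k=\bigcup_{\wi\in\cI^k}T_\wi W(\theta_\wi,r_k)$ and $E=\limsup_kE_k$.

We have $\delta(\wi)\lesssim r_k^2$. So by \eqref{e:geom} and Proposition~\ref{p:overlap}, the set $T_\wi W(\theta_\wi,r_k)$ is covered by $O(r_k^{-s+c})$ balls of radius $\alpha_1(\wi)r_k$ and $O(n_{r_k}(\theta_\wi))$ balls of radius $\alpha_1(\wi)r_k^2$. The $s$th powers of all of these radii, over $\wi\in\cI^k$, sum to $O(r_k^c)$. Each radius is at least $\amin^kr_k^2$, so their $(s-\eps)$th powers sum to $O(r_k^c(\amin^kr_k^2)^{-\eps})$. For small $\eps>0$ this is summable in $k$. Hence $\dimH E\le s-\eps$.

Now let $x=\pi\omega\notin E$, and choose $k_0$ with $x\notin E_k$ for all $k\ge k_0$. By \eqref{e:geom}, there is a $c_1>0$ such that
\[
|x-y|\ge d_k:=c_1\alpha_1(\omega|_k)r_k^2\qquad\text{for }k\ge k_0\text{ and }y\in K_{\omega|_k}\setminus K_{\omega|_{k+1}}.
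\]
The sequence $d_k$ decreases to $0$, and $d_{k+1}\approx d_k$. Let $R$ be smaller than $d_{k_0}$ and than the distance from $x$ to $K\setminus K_{\omega|_{k_0}}$. Let $k>k_0$ be least with $d_k\le R$, and put $\wi=\omega|_k$. Then
\[
K\cap B(x,R)\subset K_\wi\qquad\text{and}\qquad R\approx\alpha_1(\wi)\kappa^{(1-s)k}.
\]
The set $K_\wi$ lies within $\alpha_2(\wi)\lesssim\kappa^{sk}R$ of a line through $x$, and $k\to\infty$ as $R\to0$. So every tangent at $x$ lies in a line. For the same reason, $N_r(K\cap B(x,R))\lesssim R/r$ when $\alpha_2(\wi)\le r\le R$. When $r<\alpha_2(\wi)$, \eqref{e:box} gives
\[
N_r(K_\wi)\lesssim\Bigl(\frac{\alpha_1(\wi)}r\Bigr)^s\le\frac{\alpha_1(\wi)}r\,\delta(\wi)^{1-s}\lesssim\frac Rr.
\]
Therefore $\dimA(K,x)\le1$.

For the last assertion, apply Lemma~\ref{l:thin} with $\beta=\min\{1,\dimA K\}$. The sets $Z_N$ are avoidable by \eqref{e:Orponen} and Corollary~\ref{c:horizontal}. By Proposition~\ref{p:avoid}, and since $\dimH E<s$, the set $K\setminus(E\cup\bigcup_NZ_N)$ has dimension $s$. Each of its points has a tangent of dimension at least $\beta$ and satisfies $\dimA(K,x)\le\beta$. We conclude by \eqref{e:chain}.
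\end{proof}

\section{The classification and an example}\label{s:final}

\subsection{Proof of the classification}
The only missing ingredient is the statement about Hausdorff measure.

\begin{proposition}\label{p:null}
Suppose that $K$ satisfies the SSC and is not fibred. If $Z\subset K$ is compact and $\dimA Z<\dimA K$, then $\cH^s(Z)=0$.
\end{proposition}

\begin{proof}
Suppose not. Frostman's lemma gives a non-zero measure $m$ on $Z$ with $m(B(x,r))\le r^s$. Covering $K_\wi$ by one ball of radius $\alpha_1(\wi)$, or by $O(1/\delta(\wi))$ balls of radius $\alpha_2(\wi)$, gives $m(K_\wi)\lesssim\varphi^s(\wi)$.

Place a point mass $\varphi^s(\wj)$ in each $K_\wj$, $\wj\in\cI^n$, and take a weak limit. By Proposition~\ref{p:BHR} and almost multiplicativity, this yields a measure $\lambda$ with $\lambda(K_\wi)\approx\varphi^s(\wi)$. So $m=f\lambda$ for a density $f$, and $\lambda\{f>c_1\}>0$ for some $c_1>0$. By martingale convergence, there are cylinders in which $\{f>c_1\}$ has relative measure arbitrarily close to $1$. Hence for every $n$ there is a word $\wi$ such that
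\begin{equation}\label{e:density}
m(K_{\wi\wj})\gtrsim\varphi^s(\wi\wj)\qquad\text{whenever }|\wj|\le n,
\end{equation}
with a constant independent of $n$.

If $s\ge1$, take a small $\rho$ from Lemma~\ref{l:stack}, and then $\wi$ satisfying \eqref{e:density} with $n$ large in terms of $\rho$. The extension $\wg$ in that lemma has $m(K_\wg)\le\rho^c\varphi^s(\wg)$. This contradicts \eqref{e:density}.

If $s<1$, let $\theta\in\Theta$ and $\beta<\dimA P_\theta K$. Take $\rho$ and the words $\wv_l$ from Lemma~\ref{l:horizontal}, and then $\wi$ satisfying \eqref{e:density} with $n=\max_l|\wv_l|$. We obtain
\[
\rho^{-\beta}(\rho R)^s\lesssim m\Bigl(\bigcup_lK_{\wi\wv_l}\Bigr)\lesssim R^s.
\]
As $\rho$ can be arbitrarily small, $\beta\le s$. By \eqref{e:Orponen}, it follows that $\dimA K\le s$. Then $\dimH Z<s$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
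If (iii) holds, then $\cA(K)\subset E$ in Theorem~\ref{t:C}, so (i) holds. Since $\cM(K)\subset\cA(K)$, (i) implies (ii).

Suppose that (iii) fails. If $K$ is fibred, then (ii) fails by Theorem~\ref{t:B}. Otherwise, let $Z_N$ be given by Lemma~\ref{l:thin} with $\beta=\dimA K$. If $s\ge1$, these sets are avoidable by Proposition~\ref{p:large}. If $s<1$, then $\dimA K\le1$, and they are avoidable by \eqref{e:Orponen} and Corollary~\ref{c:horizontal}. In both cases Proposition~\ref{p:avoid} gives $\dimH\cM(K)=s$, so (ii) fails.

The final assertion follows from Lemma~\ref{l:thin} and Proposition~\ref{p:null}.
\end{proof}

\subsection{A family crossing the threshold}
We finish by showing that case (iii) occurs. The device of enlarging a Bedford--McMullen carpet to an irreducible system, in order to keep its Assouad dimension large, is taken from \cite{BKY}.

\begin{example}\label{ex}
For $0<b\le1/8$, let
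\[
D=\begin{pmatrix}1/8&0\\0&1/16\end{pmatrix},\qquad B=b\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
Let $K^b$ be the attractor of the map $x\mapsto Bx+(\frac12,\frac12)$ together with the six maps $x\mapsto Dx+w$, where
\[
w\in\{(0,0),\ (0,\tfrac14),\ (0,\tfrac12),\ (0,\tfrac34),\ (\tfrac14,0),\ (\tfrac12,0)\}.
\]
The seven images of $[0,1]^2$ are disjoint subsets of $[0,1]^2$, so the SSC holds. The matrices $D$ and $B$ send the interval of slopes $[-1,1]$ to $[-\frac12,\frac12]$ and $[0,\frac23]$ respectively. The system therefore has a strictly invariant cone, and is dominated \cite{BG}. It is not fibred, because $D$ and $B$ have no common eigenline.

The six diagonal maps generate a Bedford--McMullen carpet with three columns, the largest of which has four rectangles. By Mackay's formula \cite{Ma},
\[
\dimA K^b\ge\frac{\log3}{\log8}+\frac{\log4}{\log16}>1.
\]
Since the matrices are non-negative, $\sum_{\wi\in\cI^n}\|A_\wi\|\approx\|(6D+B)^n\|$. So by Proposition~\ref{p:BHR}, $\dimH K^b<1$ if and only if $6D+B$ has spectral radius less than $1$. This radius increases with $b$, and reaches $1$ at the smaller root of $b^2-\frac32b+\frac5{32}$, namely
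\[
b_*=\frac{6-\sqrt{26}}8=0.1126\ldots.
\]
By Theorem~\ref{t:A}, the sets $\cM(K^b)$ and $\cA(K^b)$ have Hausdorff dimension strictly less than $\dimH K^b$ for $0<b<b_*$, and have full Hausdorff dimension for $b_*\le b\le1/8$.
\end{example}

\end{document}
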